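\documentclass[aps,prl,floatfix,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Optimal spin injection and gain control in magnetic bipolar transistors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin injection and spin control of current gain in magnetic bipolar
transistors are optimized over all planar profiles of doping, band gap, and
bounded spin splitting. It is shown that the low-injection gains for the two
orientations of the source spin obey
$1+1/\beta_\dn\le(1+1/\beta_\up)^\kappa$, where $\ln\kappa$ is the range of the
splitting in units of $k_BT$. A staircase base with slow spin relaxation
approaches this limit. The ratio $\beta_\up/\beta_\dn$, which is at most
$\kappa$ for homogeneous regions, can therefore grow exponentially with
$\kappa$, although recombination is spin independent. The largest collector
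current polarization compatible with a given base transport factor is also
found, for every ratio of the recombination and spin relaxation times. This
bound holds at any injection level and is approached by the same base.
\end{abstract}
\maketitle

A spintronic transistor has to amplify a signal and respond to spin at the
same time. The magnetic bipolar transistor (MBT), introduced by Fabian,
\v{Z}uti\'c, and Das Sarma~\cite{FZD,FZD2}, does both in the familiar $npn$
geometry. Its conduction band is spin split in at least one region, and
nonequilibrium (source) spin is supplied to the emitter. This spin is carried
to the collector, and its orientation controls the current gain. Related
theories treat a ferromagnetic base~\cite{Flatte} and a magnetic
emitter~\cite{Lebedeva}, and bipolar transistors with magnetic layers have
since been fabricated~\cite{Rangaraju,Johnston}. In this Letter we determine
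how large the two effects can be for a given spin splitting, and which
structure makes them largest.

The existing analytic theory~\cite{FZ,EM,ZFE} describes homogeneous regions at
low injection. Its base transport factor does not depend on spin, and both
effects are limited by the Boltzmann factors of a single junction. Grading the
splitting was suggested in Ref.~\onlinecite{FZD} as a way to enhance spin
injection but, to our knowledge, has not been optimized. We allow arbitrary
profiles and obtain two results: the optimal collector polarization,
Eq.~(\ref{eq:main1}), and the complete set of attainable gains,
Eqs.~(\ref{eq:main2a}) and (\ref{eq:main2b}). Both go beyond the homogeneous
limits by means of a staircase base. Such bases were proposed for speeding up
nonmagnetic transistors~\cite{Luryi}. The idea of buying polarization with lost
current is known from hot-electron transistors~\cite{Monsma}, where the
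scattering itself depends on spin, and from branched nonmagnetic
channels~\cite{Jung}. What is new here is a spin-selective base without
spin-selective recombination, and the proof that no planar structure does
better.

We consider a planar $npn$ transistor in the forward active regime, with
collinear spins, unpolarized holes, and nondegenerate electrons. Thermal
generation is negligible at the forward biases of interest. Energies are in
units of $k_BT$, and currents are particle fluxes, positive toward the
collector. The base extends from the collector edge $x=0$ to the emitter edge
$x=w$. For spin $\lambda=\pm1$ ($\up,\dn$) the electron density is
$n_\lambda=Ne^{\lambda\zeta}u_\lambda$. Here $2\zeta(x)$ is the spin splitting,
$\ln u_\lambda$ is the chemical potential, and $N(x)$ accounts for the doping,
band gap, and electrostatic potential. The spin drift-diffusion
equations~\cite{ZFD,ZFE}, including electric and magnetic drift, read
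\begin{equation}\label{eq:dd}
u_\lambda'=\rho_\lambda j_\lambda,\qquad
j_\lambda'=r_\lambda u_\lambda+\sigma(u_\lambda-u_{-\lambda}),
\end{equation}
with
\begin{equation}
\rho_\lambda=\frac{e^{-\lambda\zeta}}{DN},\quad
r_\lambda=\frac{Ne^{\lambda\zeta}}{\tau},\quad
\sigma=\frac{N}{2T_1\cosh\zeta}.
\end{equation}
The diffusivity $D$, recombination time $\tau$, and spin relaxation time $T_1$
are spin independent. All coefficients are arbitrary piecewise continuous
functions of $x$, while $u_\lambda$ and $j_\lambda$ are continuous.

The collector removes electrons with a velocity $v$, so that
$j_\lambda(0)=vn_\lambda(0)$. Shockley's condition is $v=\infty$. The emitter
fixes $u_\lambda(w)\propto1+\lambda P$, where $P=\tanh\theta_e$ is, for a
nonmagnetic emitter, the source spin polarization at the junction. For $|P|<1$
the maximum principle gives $u_\lambda\ge0$ and $j_\lambda(0)>0$. The only
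restriction on the splitting, including its value $\zeta_e$ in the emitter, is
\begin{equation}
\zeta_-\le\zeta\le\zeta_+,\qquad
\Delta=\zeta_+-\zeta_->0,\qquad \kappa=e^{2\Delta}.
\end{equation}

We begin with spin injection. Let $J=j_\up+j_\dn$ and $J_s=j_\up-j_\dn$. The
base transport factor is $\alpha_T=J(0)/J(w)$, and the collector current
polarization is $P_c=J_s(0)/J(0)$. At low injection the spin accumulated in a
nonmagnetic collector is proportional to $P_cJ(0)$. For $0\le P<1$ the best
that a homogeneous base can deliver is $P_1=\tanh(\theta_e+\zeta_+)$, reached
when the base is thin~\cite{FZD2,FZ}.

Suppose that $\tau/T_1\ge\eta\ge0$ throughout the base, and define
\begin{equation}\label{eq:M}
M(Q)=(1+\eta)\frac{Q-\tanh\Delta}{1-Q\tanh\Delta}-\eta\tanh\zeta_-.
\end{equation}
This function is convex, with $M(Q)<Q$ at $Q=\tanh\zeta_+$ and $M(1)\ge1$. It
thus has exactly one fixed point $P_*$ in $(\tanh\zeta_+,1]$. Our first result
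is that {\it either $P_c\le P_1$, or $P_1<P_c<P_*$ and}
\begin{equation}\label{eq:main1}
\ln\frac{1}{\alpha_T}\ge\int_{P_1}^{P_c}\frac{dQ}{Q-M(Q)}.
\end{equation}
{\it For every $\eta$ and every $P_c$ between $P_1$ and $P_*$, equality can be
approached arbitrarily closely.} The bound does not require low injection: $N$
and $\tau$ can be the self-consistent profiles of any steady state.

To prove the bound, let $P_c>P_1$ and put $m(Q)=\min[M(Q),Q]$. Since
$J'=\sum_\lambda r_\lambda u_\lambda\ge0$, the current $J$ is positive. We
define a comparison polarization $Q(x)$ by
\begin{equation}\label{eq:Q}
(JQ)'=m(Q)J',\qquad Q(0)=P_c,
\end{equation}
so that $Q'\le0$. We follow it as long as $Q\ge P_1$. On that interval
$\vartheta=\artanh Q-\zeta_+$ is nonnegative and nonincreasing. Consider
\[
I=J_s-QJ,\qquad U=u_\up-e^{2\vartheta}u_\dn.
\]
We have $I(0)=0$, and $U(0)\ge0$ by the collector condition and
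$\zeta(0)\le\zeta_+$. Substituting $2j_\lambda=J(1+\lambda Q)+\lambda I$ and
$u_\up=U+e^{2\vartheta}u_\dn$ into Eq.~(\ref{eq:dd}) gives
\begin{align}
U'={}&\tfrac12(\rho_\up+e^{2\vartheta}\rho_\dn)I
      -2\vartheta'e^{2\vartheta}u_\dn\nonumber\\
    &+\tfrac12\rho_\up J(1+Q)\big[1-e^{2(\zeta-\zeta_+)}\big],\label{eq:U}\\
I'={}&[(1-m)r_\up+2\sigma]U\nonumber\\
    &+u_\dn(r_\up e^{2\vartheta}+r_\dn)\big[F_{\tau/T_1}(\zeta)-m\big],
      \label{eq:I}
\end{align}
where $F_a(\zeta)=(1+a)\tanh(\vartheta+\zeta)-a\tanh\zeta$.

The last two terms of Eq.~(\ref{eq:U}) are nonnegative. So is the last term of
Eq.~(\ref{eq:I}), for the following reason. As $\vartheta\ge0$, we have
$F_{\tau/T_1}\ge F_\eta$. The derivative $dF_\eta/d\zeta$ has the sign of
$(1+\eta)\cosh^2\zeta/\cosh^2(\vartheta+\zeta)-\eta$, which is nonincreasing in
$\zeta$. The minimum of $F_\eta$ is therefore at an end point, where
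\[
F_\eta(\zeta_-)=M(Q),\qquad F_\eta(\zeta_+)=Q+\eta(Q-\tanh\zeta_+).
\]
Both values are at least $m$.

It follows that $U'\ge c_1I$ and $I'\ge c_2U$ with bounded $c_1,c_2\ge0$.
Gronwall's inequality, applied to the sum of the negative parts of $U$ and $I$,
shows that both stay nonnegative. If $Q$ remained above $P_1$ up to $x=w$, then
$U(w)\ge0$ would give $\theta_e\ge\vartheta(w)$, that is, $Q(w)\le P_1$, a
contradiction. Hence $Q$ reaches $P_1$ at some $x_1\le w$. This excludes
$P_c\ge P_*$, for which $Q$ is constant. Integrating Eq.~(\ref{eq:Q}) from $0$
to $x_1$ and using $J(x_1)\le J(w)$ yields Eq.~(\ref{eq:main1}).

The proof also shows how to reach equality: electrons should meet resistance
only where $\zeta=\zeta_+$ and recombine only where $\zeta=\zeta_-$. Take $K+1$
barriers separated by $K$ wells, numbered from the collector. Barrier $k$ has
$\zeta=\zeta_+$ and resistance $R_k=\int dx/(DN)$. (A finite $v$ acts as a
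series resistance and is counted in $R_1$.) Well $k$ has $\zeta=\zeta_-$,
$\tau/T_1=\eta$, and strength $C_k=\int N\,dx/\tau$. The transfer matrix of a
uniform layer is the exponential of the integrated coefficients of
Eq.~(\ref{eq:dd}). If the layers are made thin at fixed $R_k$ and $C_k$, the
remaining integrals vanish as the square of the thickness. A barrier then only
adds $R_ke^{-\lambda\zeta_+}j_\lambda$ to $u_\lambda$, and a well changes only
$j_\lambda$.

Let the barriers step down toward the collector, $R_{k+1}=GR_k$, and set
$C_kR_k=t/K$. As $G\to\infty$, in well $k$ we have
$u_\lambda\to R_ke^{-\lambda\zeta_+}j_\lambda$, with $j_\lambda$ taken on its
collector side. The well thus multiplies ${\bf j}=(j_\up,j_\dn)$ by
$1+t\hat A/K$, where
\begin{equation}\label{eq:A}
\hat A=\begin{pmatrix}
e^{-\Delta}+ce^{-\zeta_+}&-ce^{\zeta_+}\\
-ce^{-\zeta_+}&e^{\Delta}+ce^{\zeta_+}
\end{pmatrix}
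\end{equation}
and $c=\eta/(2\cosh\zeta_-)$. Letting finally $K\to\infty$, we obtain
\begin{equation}\label{eq:stair}
{\bf j}(0)=e^{-t\hat A}{\bf j}(w),\qquad
j_\lambda(w)=\frac{e^{\lambda\zeta_+}u_\lambda(w)}{R_{K+1}}.
\end{equation}
The current enters with polarization $P_1$, and Eq.~(\ref{eq:A}) gives
$dJ_s/dJ=M(J_s/J)$ along the staircase. Equation~(\ref{eq:main1}) is then an
equality, and $P_c$ runs from $P_1$ to $P_*$ as $t$ runs from $0$ to $\infty$.
This completes the proof.

Why does spin-independent recombination polarize the current? The time an
electron spends in a well is set by the height of the next barrier above the
bottom of that well, and is $\kappa$ times longer for spin down than for spin
up. Spin down electrons thus recombine more often. The downward steps prevent
any return, so the survival probabilities in successive wells multiply.

For nonmagnetic wells ($\zeta_-=0$) and barriers with equilibrium polarization
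$P_0=\tanh\zeta_+$, the fixed point of Eq.~(\ref{eq:M}) is
\begin{equation}
P_*=\frac{\sqrt{\eta^2+4(1+\eta)P_0^2}-\eta}{2P_0}.
\end{equation}
For weak splitting $P_*\approx P_0(1+T_1/\tau)$, and only the spin relaxation
time of the nonmagnetic wells enters. With $P_0=0.1$ and $T_1=10\tau$ the limit
is $P_*=0.66$, although it is approached only as $\alpha_T\to0$. Stronger
splittings leave room for amplification. Take $T_1=\tau$ and $\zeta_+=1$, as in
Ref.~\onlinecite{FZD}, no source spin, and oppositely magnetized wells,
$\zeta_-=-1$. Equation~(\ref{eq:stair}) with $t=0.2$ gives $P_c=0.925$ at
$\alpha_T=0.88$, whereas a homogeneous base gives at most $0.76$.

Next we consider the gain. Here we assume low injection, so that the
coefficients of Eq.~(\ref{eq:dd}) do not depend on $P$. The hole current into
the emitter is $h\sum_\lambda e^{\lambda\zeta_e}u_\lambda(w)$ with a constant
$h\ge0$. This is the hole current of Ref.~\onlinecite{FZ} in our variables. By
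linearity the collector current is $\sum_\lambda g_\lambda u_\lambda(w)$, and
the total emitter current is $\sum_\lambda y_\lambda u_\lambda(w)$. The gain
for any source polarization is
\begin{equation}\label{eq:beta}
\beta(P)=\frac{\sum_\lambda(1+\lambda P)g_\lambda}
{\sum_\lambda(1+\lambda P)(y_\lambda-g_\lambda)}.
\end{equation}
A fully polarized source has the common-base gain
$\alpha_\lambda=g_\lambda/y_\lambda$ and the current gain
$\beta_\lambda=\alpha_\lambda/(1-\alpha_\lambda)$.

For a homogeneous base with splitting $2\zeta_b$ the known
result~\cite{FZD,FZ} takes the form
$1/\beta_\lambda=a_1+a_2e^{\lambda(\zeta_e-\zeta_b)}$. The constants
$a_1,a_2\ge0$ describe base recombination and hole injection. Even if both the
emitter and the base are magnetic, this implies
\begin{equation}\label{eq:old}
\beta_\up/\beta_\dn\le\kappa\qquad\text{(homogeneous regions)}.
\end{equation}
Our second result is that {\it for arbitrary profiles and arbitrary spin
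relaxation}
\begin{gather}
e^{2\zeta_-}\le y_\up/y_\dn\le e^{2\zeta_+},\label{eq:main2a}\\
\alpha_\up^{\kappa}\le\alpha_\dn\le\alpha_\up^{1/\kappa}.\label{eq:main2b}
\end{gather}
{\it Conversely, every set of values $0<\alpha_\lambda<1$ and $y_\up/y_\dn$
obeying these inequalities is approached by a staircase base with
$T_1/\tau\to\infty$ in the wells and $h\to0$.} The optimum that replaces
Eq.~(\ref{eq:old}) is therefore
\begin{equation}\label{eq:new}
\max\frac{\beta_\up}{\beta_\dn}
=\beta_\up\left[\left(1+\frac1{\beta_\up}\right)^{\kappa}-1\right],
\end{equation}
where the maximum is taken at fixed $\beta_\up$ and includes limits of
structures.

To derive the inequalities we build up the base from the collector side. We
take $v$ finite, the case $v=\infty$ following by continuity. For a nonzero
solution obeying the collector condition, ${\bf u}\cdot{\bf j}$ is positive at
$x=0$ and nondecreasing by Eq.~(\ref{eq:dd}). Hence ${\bf u}$ never vanishes,
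and we can write ${\bf j}=\hat Y(x){\bf u}$ for all such solutions. If the
second of Eqs.~(\ref{eq:dd}) is written as ${\bf j}'=\hat S{\bf u}$, then
\[
\hat Y'=\hat S-\hat Y\hat\rho\hat Y,\qquad
\hat Y(0)={\rm diag}(vNe^{\lambda\zeta}),
\]
with $\hat\rho={\rm diag}(\rho_\lambda)$. In particular $\hat Y$ is symmetric.
Define ${\bf y}(x)$ and ${\bf g}(x)$ by $J(x)={\bf y}\cdot{\bf u}$ and
$J(0)={\bf g}\cdot{\bf u}$, and let $\Gamma=-Y_{\up\dn}$. Then
$Y_{\lambda\lambda}=y_\lambda+\Gamma$, and
\begin{gather}
{\bf y}'={\bf r}-\hat Y\hat\rho\,{\bf y},\qquad
{\bf g}'=-\hat Y\hat\rho\,{\bf g},\nonumber\\
\Gamma'=\sigma-\Gamma(\rho_\up Y_{\up\up}+\rho_\dn Y_{\dn\dn}),
\label{eq:riccati}
\end{gather}
with ${\bf g}(0)={\bf y}(0)$ and $\Gamma(0)=0$. The hole current is included by
appending a fictitious layer with $\rho_\lambda=\sigma=0$, $\zeta=\zeta_e$, and
$\int r_\lambda dx=he^{\lambda\zeta_e}$. At its far end ${\bf y}$ and ${\bf g}$
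are the coefficients in Eq.~(\ref{eq:beta}).

The last of Eqs.~(\ref{eq:riccati}) shows that $\Gamma\ge0$. The off-diagonal
elements of $-\hat Y\hat\rho$ are then nonnegative, so the components of
${\bf y}$ and ${\bf g}$ stay positive and those of ${\bf y}-{\bf g}$
nonnegative. We may thus introduce $X=\ln(y_\up/y_\dn)$ and
$\ell_\lambda=-\ln\alpha_\lambda\ge0$, which obey
\begin{align}
X'&=\frac{r_\up}{y_\up}-\frac{r_\dn}{y_\dn}
 +(\rho_\dn y_\dn-\rho_\up y_\up)
 \Big(1+\frac{\Gamma}{y_\up}+\frac{\Gamma}{y_\dn}\Big),\label{eq:X}\\
\ell_\lambda'&=\frac{r_\lambda}{y_\lambda}
 +\Gamma\rho_{-\lambda}\frac{y_{-\lambda}}{y_\lambda}
 \Big(1-\frac{\alpha_{-\lambda}}{\alpha_\lambda}\Big).\label{eq:l}
\end{align}
Both differences in Eq.~(\ref{eq:X}) have the sign of $2\zeta-X$, or vanish.
Since $X(0)=2\zeta(0)$, $X$ cannot leave $[2\zeta_-,2\zeta_+]$. This is
Eq.~(\ref{eq:main2a}).

Now let $W=\ell_\dn-\kappa\ell_\up$, so that $W(0)=0$. Wherever $W>0$ we have
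$\alpha_\dn<\alpha_\up$. The spin-flip term in Eq.~(\ref{eq:l}) is then
nonnegative for spin up and nonpositive for spin down, and
\[
\ell_\dn'\le\frac{r_\dn}{y_\dn}=e^{X-2\zeta}\frac{r_\up}{y_\up}
\le\kappa\frac{r_\up}{y_\up}\le\kappa\ell_\up'.
\]
Thus $W$ cannot become positive, which is the first inequality in
Eq.~(\ref{eq:main2b}). Interchanging the spins gives the second.

For the converse, set $\eta=h=0$ in Eq.~(\ref{eq:stair}). Then
$\alpha_\lambda=\exp(-te^{-\lambda\Delta})$, so $\alpha_\dn=\alpha_\up^\kappa$,
and $t$ selects $\alpha_\up$. Other choices of the splittings in the wells and
barriers give every exponent between $1/\kappa$ and $\kappa$. Without spin
flips, the barrier next to the emitter does not affect $\alpha_\lambda$. Its
splitting $2\zeta$ can be chosen separately, and it sets
$y_\up/y_\dn=e^{2\zeta}$. All the stated values are thus approached.

Equation~(\ref{eq:new}) exceeds $\kappa$ at every finite gain and tends to
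$\kappa$ as $\beta_\up\to\infty$. The homogeneous design is therefore optimal
only at infinite gain. For $\kappa\gg\beta_\up\gg1$ we find instead
$\ln\beta_\dn\approx-e^{2\Delta}/\beta_\up$, so the gain of the blocked spin is
doubly exponentially small in the splitting. With a nonmagnetic emitter and
wells, $\zeta_+=2$, and $\beta_\up=10$, the ratio $\beta_\up/\beta_\dn$ rises
from $55$ to about $1800$.

A modest staircase retains a good part of this increase. Keep the layers thin
and $\eta=h=0$, but let $K$ and $G$ be finite. Choose the wells so that
$C_ke^{-\Delta}\sum_{i\le k}R_i=\epsilon$. Because $j_\lambda$ grows toward the
emitter, $e^{\lambda\zeta_+}u_\lambda/j_\lambda$ on the collector side of well
$k$ lies between $R_k$ and $\sum_{i\le k}R_i\le R_k/(1-1/G)$. Multiplying over
the wells gives
\begin{equation}
\frac1{\alpha_\up}\le(1+\epsilon)^K,\qquad
\frac1{\alpha_\dn}\ge\big[1+\kappa\epsilon(1-1/G)\big]^K.
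\end{equation}
In the example above, take ten wells, steps of $2k_BT$ ($G=e^2$), and
$(1+\epsilon)^{10}=1.1$. Then $\beta_\up\ge10$ and $\beta_\up/\beta_\dn>400$.

The optimum for a partially polarized source, $0<P<1$, also follows. Write
$g_\up/g_\dn=e^{2\theta_g}$ and $(y_\up-g_\up)/(y_\dn-g_\dn)=e^{2\theta_b}$,
and let $\beta_\up\ge\beta_\dn$. By Eq.~(\ref{eq:beta}),
\[
\ln\frac{\beta(P)}{\beta(-P)}=\int_{\theta_b}^{\theta_g}
\frac{\sinh2\theta_e\;d\theta}{\cosh(\theta+\theta_e)\cosh(\theta-\theta_e)}.
\]
The integrand is even and decreases with $|\theta|$. The length of the interval
is $\frac12\ln(\beta_\up/\beta_\dn)$, whose largest value is fixed by
Eq.~(\ref{eq:new}), and changing $y_\up/y_\dn$ only shifts the interval. The
best choice of $y_\up/y_\dn$ thus centers the interval as nearly as
Eq.~(\ref{eq:main2a}) allows. For illustration take $P=0.9$, $\zeta_-=0$, and
$\zeta_+=2$. Homogeneous regions give $\beta(P)/\beta(-P)\le14.2$. An ideal
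staircase with $\beta_\up=20$ and $y_\up=y_\dn$ already gives $\beta(P)=9.9$
and $\beta(-P)=0.128$, a ratio of $77$.

How much of this survives spin relaxation in the wells? First,
Eq.~(\ref{eq:old}) can be exceeded at every finite gain for any $\eta$. Take
the staircase with $\zeta_e=\zeta_-$ and $H=hR_{K+1}>0$. The columns of
$\hat A$ sum to $e^{-\lambda\Delta}$, so Eq.~(\ref{eq:stair}) gives
\[
1/\beta_\lambda=e^{-\lambda\Delta}
\big[H+t(1+He^{-\lambda\Delta})\big]+O(t^2).
\]
Hence $\beta_\up/\beta_\dn=\kappa[1+2t\sinh\Delta+O(t^2)]$. This is larger than
$\kappa$ for small $t>0$, while $H$ sets $\beta_\up$.

Second, the best spin control of the collector current can be found for each
$\eta$. At fixed $u_\up(w)+u_\dn(w)$ this current is proportional to $1+P\Pi$,
where $\Pi=(g_\up-g_\dn)/(g_\up+g_\dn)$. A homogeneous base has
$\Pi=\tanh\zeta_b$~\cite{FZD}. In general,
\begin{equation}\label{eq:Pi}
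\sup\Pi=P_*.
\end{equation}
To see this, treat a finite $v$ as a thin barrier, so that ${\bf u}(0)=0$. For
any two solutions of Eq.~(\ref{eq:dd}),
${\bf u}\cdot\tilde{\bf j}-\tilde{\bf u}\cdot{\bf j}$ is constant. Choosing
$\tilde{\bf u}(0)=(1,1)$ and $\tilde{\bf u}(w)=0$ gives
$g_\lambda=-\tilde j_\lambda(w)$. So $\Pi$ is the collector polarization of the
mirror-image base with $P=0$, and our first result gives $\Pi\le P_*$. For the
staircase, the matrix $e^{-t\hat A}\,{\rm diag}(e^{\lambda\zeta_+})$ is
symmetric. Therefore $\Pi$ equals the $P_c$ of the same staircase at $P=0$,
which tends to $P_*$ as $t\to\infty$.

These results are statements about the planar, nondegenerate drift-diffusion
model, and the numbers quoted are values of the formulas above, not predictions
for a particular material. Equations~(\ref{eq:main1}) and (\ref{eq:Pi}) are
optimal for every $\eta$. Equation~(\ref{eq:new}) bounds the gain ratio for
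every $\eta$, but we have shown it to be attainable only as $\eta\to0$, and the
best ratio at a prescribed $\eta>0$ remains open. A practical staircase needs
layers that are thin compared with the carrier and spin diffusion lengths, and
wells in which electrons recombine before their spin relaxes. Nonmagnetic wells
between magnetic barriers look the most promising, since electrons then wait
where their spin is long lived and cross the magnetic material only briefly.
The base transport factor, which offers no spin control in a homogeneous MBT,
would then be the part of the gain most sensitive to spin.

\begin{thebibliography}{99}
\bibitem{FZD} J. Fabian, I. \v{Z}uti\'c, and S. Das Sarma, cond-mat/0211639.
\bibitem{FZD2} J. Fabian, I. \v{Z}uti\'c, and S. Das Sarma,
Appl. Phys. Lett. {\bf 84}, 85 (2004).
\bibitem{Flatte} M. E. Flatt\'e, Z. G. Yu, E. Johnston-Halperin, and
D. D. Awschalom, Appl. Phys. Lett. {\bf 82}, 4740 (2003).
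\bibitem{Lebedeva} N. Lebedeva and P. Kuivalainen,
J. Appl. Phys. {\bf 93}, 9845 (2003).
\bibitem{Rangaraju} N. Rangaraju, J. A. Peters, and B. W. Wessels,
Phys. Rev. Lett. {\bf 105}, 117202 (2010).
\bibitem{Johnston} E. Johnston-Halperin, M. E. Flatt\'e, and D. D. Awschalom,
Proc. SPIE {\bf 8461}, 846107 (2012).
\bibitem{FZ} J. Fabian and I. \v{Z}uti\'c,
Phys. Rev. B {\bf 69}, 115314 (2004).
\bibitem{EM} J. Fabian and I. \v{Z}uti\'c,
Appl. Phys. Lett. {\bf 86}, 133506 (2005).
\bibitem{ZFE} I. \v{Z}uti\'c, J. Fabian, and S. C. Erwin, arXiv:0706.2190.
\bibitem{Luryi} S. Luryi, A. A. Grinberg, and V. B. Gorfinkel,
Appl. Phys. Lett. {\bf 63}, 1537 (1993).
\bibitem{Monsma} D. J. Monsma, J. C. Lodder, T. J. A. Popma, and B. Dieny,
Phys. Rev. Lett. {\bf 74}, 5260 (1995).
\bibitem{Jung} S.-W. Jung and H.-W. Lee, cond-mat/0603537.
\bibitem{ZFD} I. \v{Z}uti\'c, J. Fabian, and S. Das Sarma,
Phys. Rev. Lett. {\bf 88}, 066603 (2002).
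\end{thebibliography}

\end{document}
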